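\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=2.6cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof that stable quasi-morphisms\\ on Liouville manifolds vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zapolsky proved that the universal cover of the Hamiltonian group of a complete
Liouville manifold carries no nonzero stable homogeneous quasi-morphism. We give a
short elementary proof of this theorem, by applying the Liouville flow to a single
product of conjugates.
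\end{abstract}

\section{Background and main result}

Let $\Gamma$ be a group. A \emph{homogeneous quasi-morphism} on $\Gamma$ is a map
$\mu\colon\Gamma\to\R$ such that $\mu(a^k)=k\mu(a)$ for $a\in\Gamma$, $k\in\Z$, and
whose \emph{defect}
$$D(\mu)=\sup_{a,b\in\Gamma}|\mu(ab)-\mu(a)-\mu(b)|$$
is finite.

On Hamiltonian groups and their universal covers, such maps have been obtained by
geometric methods, as in Barge--Ghys \cite{BG} and Shelukhin \cite{Sh1}, and from
Floer theory, starting with Entov--Polterovich \cite{EP}. On a complete Liouville
manifold these methods tend to give functions which are quasi-morphisms on each
compact subdomain, but have no common bound on the defects. This happens, for example,
with the functions of Monzner--Vichery--Zapolsky \cite{MVZ} on cotangent bundles of
Zoll symmetric spaces, see \cite{Sh2}. Polterovich conjectured for cotangent bundles,
and Zapolsky \cite{Zap} for all complete Liouville manifolds, that every homogeneous
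quasi-morphism on the whole group is proportional to the Calabi homomorphism. The
stable case was settled in \cite{Zap}, and it is the subject of this note.

We fix the terminology. Let $(W,\omega=d\lambda)$ be an exact symplectic manifold of
positive dimension without boundary, and define $Y$ by $\iota_Y\omega=\lambda$. We call
$W$ a \emph{complete Liouville manifold} if $Y$ is complete and $W=\bigcup_kW_k$, where
the $W_k\subset\Int W_{k+1}$ are compact codimension zero submanifolds along whose
boundaries $Y$ points strictly outward. We do not assume that $W$ has finite type.

For an open set $U\subset W$, a \emph{Hamiltonian on $U$} is an element of
$C^\infty_c(U\times[0,1])$, extended by zero to $W$. Functions in $C_c^\infty(U)$ are
regarded as autonomous Hamiltonians. The flow of $H$ is written $\phi_H^t$, and
$\Ham(U)$ is the group of time-one maps of Hamiltonians on $U$. The universal cover
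$\wt\Ham(W)$ consists of the classes $\wt\phi_H$ of the paths $(\phi^t_H)_{t\in[0,1]}$.
Following \cite{EPZ,Zap}, a quasi-morphism $\mu$ on $\wt\Ham(W)$ is \emph{stable} if
any two Hamiltonians $G,H$ on $W$ satisfy
$$\int_0^1\min_W(G_t-H_t)\,dt\leq\mu(\wt\phi_G)-\mu(\wt\phi_H)
\leq\int_0^1\max_W(G_t-H_t)\,dt\,.$$

\begin{thm}[{Zapolsky \cite[Theorem 1.2]{Zap}}]\label{thm:main}
If $W$ is a complete Liouville manifold and $\mu\colon\wt\Ham(W)\to\R$ is a stable
homogeneous quasi-morphism, then $\mu=0$.
\end{thm}

\begin{rem}
Stability will be used only through two immediate consequences:
\begin{itemize}
  \item \textbf{(monotonicity):} $\mu(\wt\phi_G)\leq\mu(\wt\phi_H)$ whenever $G\leq H$;
  \item \textbf{(boundedness):} $\mu(\wt\phi_F)\leq1$ whenever $F\in C_c^\infty(W)$ and
  $F\leq 1$.
\end{itemize}
The Calabi homomorphism has the first property but not the second. Connectedness of
$W$, which is assumed in \cite{Zap}, plays no role.
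\end{rem}

\noindent\textbf{Discussion.} The proof in \cite{Zap} attaches a quasi-integral to
$\mu$ and transports it by the Liouville flow. A compactness theorem for
quasi-integrals provides a limit point, which is linear by the Poisson bracket
inequality of Entov--Polterovich--Zapolsky \cite{EPZ}. The Riesz representation theorem
and a classification of $\Ham$-invariant measures then show that the limit is zero. Our
argument needs none of these steps. Nor does it use Banyaga's fragmentation and
perfectness theorems \cite{Ban}, or the results of Kotschick \cite{Kot} which, as noted
in \cite{Zap}, cover manifolds of the form $\R^2\times W'$.

Two ideas are taken from \cite{Zap}: conjugating by the Liouville flow so that the
defect becomes negligible, and bounding arbitrary Hamiltonians by dilates of a cutoff
function. What replaces the rest is Lemma \ref{lem:short}, together with the way it is
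used to bound a finite quantity by a proper fraction of itself. The lemma has two
antecedents. Comparing a product of flows with the flow of the sum for a short time is
the idea behind the inequality of \cite{EPZ}. Lowering the maximum of a Hamiltonian by
means of finitely many compact sets with no common point is familiar from the curve
shortening of Lalonde--McDuff \cite[Proposition 2.1]{LM}.

\section{Proof}

Section \ref{ss:conj} contains the lemma, and Section \ref{ss:proof} derives the theorem
from it.

\medskip
\noindent\textbf{Overview of the proof.} Let $m$ be the lower limit of the values of
$\mu$ on larger and larger dilates of a cutoff function $F$. Then $\mu$ is at most $cm$
on Hamiltonians bounded above by $c$. Choose $N$ Hamiltonian images of $\supp F$ with no
common point. For a short time, the product of the $N$ corresponding conjugates of the
flow of $F$ is generated by a Hamiltonian bounded above by $N-\frac12$. The Liouville
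flow turns this short time into an arbitrarily long one, and leaves $N$ unchanged. Per
unit of time the defect then disappears, and we are left with $Nm\leq(N-\frac12)m$.

\subsection{Products of conjugates}\label{ss:conj}

We use two standard formulas. First, the path $\phi_G^t\phi_H^t$ represents
$\wt\phi_G\wt\phi_H$ and is generated by $G_t+H_t\circ(\phi_G^t)^{-1}$. In particular,
$\wt\phi_{kF}=(\wt\phi_F)^k$ for autonomous $F$ and $k\in\Z$. Second, if $\psi$ is a
diffeomorphism of $W$ with $\psi^*\omega=c\,\omega$ for a constant $c>0$, then
\begin{equation}\label{eq:conj}
\psi\,\phi_H^t\,\psi^{-1}=\phi^t_{cH\circ\psi^{-1}}\,.
\end{equation}
Conjugation of paths by $\psi$ therefore defines an automorphism of $\wt\Ham(W)$, given
by $\wt\phi_H\mapsto\wt\phi_{cH\circ\psi^{-1}}$. It is inner if $\psi\in\Ham(W)$.

Next, let $\mu$ be a homogeneous quasi-morphism. Splitting a product of $N$ conjugates
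of $b$ into its $3N$ letters and using $\mu(a^{-1})=-\mu(a)$, we get
\begin{equation}\label{eq:defect}
\mu\big(a_1ba_1^{-1}\cdots a_Nba_N^{-1}\big)\geq N\mu(b)-3ND(\mu)\,.
\end{equation}

\begin{lemma}\label{lem:short}
Let $U\subset W$ be open and let $F\in C_c^\infty(U)$ satisfy $F\leq1$. Then there are
an integer $N\geq1$, a number $\tau>0$, and a Hamiltonian $G\leq(2N-1)\tau$ on $U$, such
that $\wt\phi_G$ is a product of $N$ conjugates of $\wt\phi_{2\tau F}$.
\end{lemma}

\begin{proof}
Put $K=\supp F$. Cutting off linear Hamiltonians in a Darboux chart shows that the
orbits of $\Ham(U)$ in $U$ are open. Since they partition $U$, they are also closed in
$U$. An orbit contained in $K$ would thus be a closed manifold with an exact symplectic
form, which Stokes' theorem forbids. Hence $\bigcap_{\psi\in\Ham(U)}\psi^{-1}(K)$ is
empty, and by compactness
$$\psi_1^{-1}(K)\cap\dots\cap\psi_N^{-1}(K)=\varnothing$$
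for some $\psi_1,\dots,\psi_N\in\Ham(U)$. At every point one of the functions
$F\circ\psi_i$ vanishes, so their sum is at most $N-1$.

By the product formula, the path $\phi^t_{F\circ\psi_1}\cdots\phi^t_{F\circ\psi_N}$ is
generated by a Hamiltonian $L$ on $U$ with $L_0=\sum_iF\circ\psi_i\leq N-1$. As $L$ is
uniformly continuous, there is $\tau\in(0,\frac12]$ such that $L_t\leq N-\frac12$ for
$t\in[0,2\tau]$. The Hamiltonian $G_t=2\tau L_{2\tau t}$ generates the part of the path
with $t\in[0,2\tau]$, reparametrized by $[0,1]$. Thus $G\leq(2N-1)\tau$ and
$$\wt\phi_G=\wt\phi_{2\tau F\circ\psi_1}\cdots\wt\phi_{2\tau F\circ\psi_N}\,,$$
where each factor is conjugate to $\wt\phi_{2\tau F}$ by \eqref{eq:conj}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

Let $\Delta_s$ be the flow of $Y$, so that $\Delta_s^*\omega=e^s\omega$. Fix $k$ and put
$U=\bigcup_{s\in\R}\Delta_s(W_k)$. Since $Y$ points outward along $\partial W_k$, we have
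$\Delta_s(W_k)\subset\Int\Delta_{s'}(W_k)$ for $s<s'$. So $U$ is open and invariant under
the flow, and each compact subset of $U$ lies in $\Delta_s(W_k)$ for all large $s$.

Choose $F\in C_c^\infty(U)$ with $0\leq F\leq1$ and $F|_{W_k}=1$, and set
$$F_s=F\circ\Delta_s^{-1}\,,\qquad m=\liminf_{s\to\infty}\mu(\wt\phi_{F_s})\,.$$
By monotonicity and boundedness, $0\leq m\leq1$. If $H$ is a Hamiltonian on $U$ and $c$
is a positive integer with $H\leq c$, then $H\leq cF_s$ for all large $s$, because
$F_s\geq0$ and $F_s=1$ on $\Delta_s(W_k)$. For such $s$, monotonicity and homogeneity
give $\mu(\wt\phi_H)\leq c\,\mu(\wt\phi_{F_s})$. Therefore
\begin{equation}\label{eq:upper}
\mu(\wt\phi_H)\leq cm\,.
\end{equation}

We claim that $m=0$. Let $N,\tau,G$ be given by Lemma \ref{lem:short} for this $F$. For
a positive integer $j$ put $s_j=\log(j/\tau)$, and consider the automorphism of
$\wt\Ham(W)$ given by conjugation by $\Delta_{s_j}$. By \eqref{eq:conj}, it sends
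$\wt\phi_{2\tau F}$ to $\wt\phi_{2jF_{s_j}}=(\wt\phi_{F_{s_j}})^{2j}$, and it sends
$\wt\phi_G$ to $\wt\phi_{G^{(j)}}$, where
$$G^{(j)}=\frac j\tau\,G\circ\Delta_{s_j}^{-1}\leq(2N-1)j$$
is again a Hamiltonian on $U$. Hence $\wt\phi_{G^{(j)}}$ is a product of $N$ conjugates
of $(\wt\phi_{F_{s_j}})^{2j}$, and \eqref{eq:defect} and \eqref{eq:upper} yield
$$2Nj\,\mu(\wt\phi_{F_{s_j}})-3ND(\mu)\;\leq\;\mu(\wt\phi_{G^{(j)}})\;\leq\;(2N-1)j\,m\,.$$
Divide by $j$ and let $j\to\infty$. Since $s_j\to\infty$, we have
$\liminf_j\mu(\wt\phi_{F_{s_j}})\geq m$, and so $2Nm\leq(2N-1)m$. As $0\leq m\leq 1$,
the claim follows.

Now \eqref{eq:upper} says that $\mu(\wt\phi_H)\leq0$ for every Hamiltonian $H$ on $U$.
The index $k$ was arbitrary, and every Hamiltonian on $W$ is supported in some $W_k$, so
$\mu\leq0$ on all of $\wt\Ham(W)$. Since $\mu(a^{-1})=-\mu(a)$, we conclude that
$\mu=0$. \qed

\end{document}
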